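# Gaussian fluctuations of nodal intersections for arithmetic random waves against a static surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the length of the intersection of the nodal set of an arithmetic random wave on the three-dimensional torus with a fixed smooth surface of nonvanishing curvature. For static surfaces, such as spheres and hemispheres, Maffucci and Rossi obtained a non-Gaussian limit law and a variance asymptotic, assuming that a well separated sequence of eigenvalues exists. We drop this assumption and find a different answer. For every surface we bound the distance to the Gaussian law in terms of the multiplicity of the eigenvalue. The bound gives a Central Limit Theorem along almost all admissible eigenvalues. Combined with the recently announced zero-free half-plane for Dirichlet $L$-functions, it gives the Central Limit Theorem along all of them, and well separated sequences do not exist. For static surfaces the variance lies between a multiple of $\log m$ and $m^{o(1)}$. For almost all $m$ it is asymptotic to an explicit sum over pairs of lattice points, of logarithmic size.

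## 1. Introduction

For a positive integer $m$ let
$$\mathcal E=\{\mu\in\mathbb Z^3:|\mu|^2=m\},\qquad N=|\mathcal E|,\qquad \lambda=\sqrt m .$$
Call $m$ *admissible* if $m\not\equiv0,4,7\pmod 8$. Unless stated otherwise, $m$ is admissible and large, and "almost all" refers to natural density. We write $e(t)=e^{2\pi it}$ and $\hat v=v/|v|$.

Gauss's formula gives $\lambda L(1,\chi_m)\ll N\ll\lambda\log^2m$, where $\chi_m$ is the primitive character of $\mathbb Q(\sqrt{-m})$. The values $L(1,\chi_m)$ have a limiting distribution on $(0,\infty)$ [CE, GS]. Hence, for any function $\psi(m)\to\infty$,
$$N\ge\sqrt m/\psi(m)\quad\text{for almost all }m.\tag{1.1}$$

For individual $m$ we quote the quasi-Riemann hypothesis, a proof of which is given in the recent preprint [OAI, Theorem 1.1]:

**(QRH)** No Dirichlet $L$-function vanishes in $\operatorname{Re}s>7/8$.

By Littlewood's argument (see [GS, §2]), it implies $\log L(1,\chi_m)=\sum_{p\le(\log m)^C}\chi_m(p)/p+O(1)$, so that
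$$N\gg\sqrt m/\log\log m\quad\text{for all }m.\tag{1.2}$$
We use (QRH) only through (1.2), and we mark the statements that depend on it.

### 1.1 Nodal intersections and arithmetic random waves

The arithmetic random wave on $\mathbb T^3=\mathbb R^3/\mathbb Z^3$ is
$$F(x)=N^{-1/2}\sum_{\mu\in\mathcal E}a_\mu e(\langle\mu,x\rangle).$$
The $a_\mu$ are standard complex Gaussians, independent apart from the condition $a_{-\mu}=\overline{a_\mu}$.

Fix a compact smooth surface $\Sigma\subset\mathbb T^3$, possibly with smooth boundary, whose Gaussian curvature vanishes nowhere. Let $A$ be its area and $n$ its unit normal, defined up to sign. Implied constants may depend on $\Sigma$ and $\epsilon$. We study the length $\mathcal L$ of $F^{-1}(0)\cap\Sigma$ and its normalisation
$$\widetilde{\mathcal L}=\frac{\mathcal L-\mathbb E\mathcal L}{\sqrt{\operatorname{Var}\mathcal L}}.$$

### 1.2 Prior work

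Maffucci [Maf] showed that $\mathbb E\mathcal L=\pi A\sqrt{m/3}$ and
$$\operatorname{Var}\mathcal L=\frac{\pi^2m}{60N}\big(3\mathcal I-A^2+o(1)\big),\qquad \mathcal I=\iint_{\Sigma^2}\langle n(\sigma),n(\sigma')\rangle^2d\sigma d\sigma'.\tag{1.3}$$
The matrix $\int_\Sigma nn^t$ has trace $A$ and squared Hilbert–Schmidt norm $\mathcal I$. Therefore $3\mathcal I=A^2$ exactly when this matrix is $\frac A3\mathrm{Id}$. Such surfaces are called *static*; this agrees with [MR, Definition 1.5].

Maffucci and Rossi [MR, Theorem 1.4] proved the Central Limit Theorem for non-static surfaces. For static ones they considered *well separated* sequences of admissible $m$, along which
$$\mathfrak S_\ell:=N^{-\ell}\sum_{\mu_1+\dots+\mu_\ell\ne0}|\mu_1+\dots+\mu_\ell|^{-2}=o(N^{-2}),\qquad\ell=2,4,6.$$
Along such a sequence they showed that $\operatorname{Var}\mathcal L\sim c_\Sigma m/N^2$ and that the limit law is non-Gaussian [MR, Theorems 1.8 and 1.9]. They also showed that for a sphere $\mathcal L$ becomes fully correlated with the nodal area studied in [BM, Cam].

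The existence of these sequences was left as an assumption. Without it, [MR] records only the bound $\operatorname{Var}\mathcal L\ll N^{5/8+\epsilon}$. The analogous problem for curves in $\mathbb T^2$ is treated in [RW].

### 1.3 Statement of the main results

Let $d_W$ be the Wasserstein distance and $Z$ a standard Gaussian variable.

**Theorem 1.1.** *For every surface $\Sigma$ as above and every large admissible $m$,*
$$\operatorname{Var}\mathcal L\gg\log m\qquad\text{and}\qquad d_W(\widetilde{\mathcal L},Z)\ll\frac{1+\sqrt m/N}{\sqrt{\operatorname{Var}\mathcal L}}.$$

Inserting (1.1) and (1.2) gives the limit law, whether or not $\Sigma$ is static.

**Theorem 1.2.** *We have $\widetilde{\mathcal L}\to Z$ in distribution along every admissible sequence with $N^2\log m/m\to\infty$, and in particular along almost all admissible $m$. By (QRH), the convergence holds along all admissible $m$, with*
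$$d_W(\widetilde{\mathcal L},Z)\ll\frac{\log\log m}{\sqrt{\log m}}.$$

For non-static surfaces, Theorem 1.1 and (1.3) give the rate $m^{-1/4+\epsilon}$. To describe the variance in the static case, put
$$T_{\mu\mu'}=\int_\Sigma e(\langle\mu-\mu',\sigma\rangle)\big(-2+3\langle\hat\mu,\hat\mu'\rangle-3\langle\hat\mu,n\rangle\langle\hat\mu',n\rangle\big)d\sigma,\qquad V_m=\frac{\pi^2m}{24N^2}\sum_{\mu\ne\mu'}|T_{\mu\mu'}|^2.$$

**Theorem 1.3.** *Let $\Sigma$ be static.*

1. *For all large admissible $m$, $\ \log m\ll V_m\le\operatorname{Var}\mathcal L\ll m^\epsilon$.*
2. *Let $\psi(m)\to\infty$. Along almost all admissible $m$, $\operatorname{Var}\mathcal L\sim V_m$ and $\operatorname{Var}\mathcal L\le\psi(m)\log m$.*
3. *If $\Sigma$ is a sphere of radius at most $2/5$, there is $c>0$ such that $\operatorname{Var}\mathcal L\ge\exp(c\log m/\log\log m)$ for infinitely many admissible $m$.*

Thus the typical order of the variance is $\log m$, but no power of $\log m$ bounds it for all $m$.

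**Corollary 1.4.** *We have $\mathfrak S_2\gg\log m/m$. If $\Sigma$ is static and $\mathcal A$ is the area of $F^{-1}(0)$, then*
$$\operatorname{Corr}(\mathcal L,\mathcal A)\ll\frac{1+\sqrt m/N}{\sqrt{\log m}}.$$
*By (QRH), no admissible sequence is well separated, and $\operatorname{Corr}(\mathcal L,\mathcal A)\to0$.*

The bound for $\mathfrak S_2$ is an instance of the known logarithmic growth of the Riesz $2$-energy on the sphere [KS].

### 1.4 Future directions

Two questions about the variance remain open. We do not know whether $\operatorname{Var}\mathcal L\sim V_m$ for *all* admissible $m$; this would follow from (1.2) and a version of Proposition 5.2 for individual $m$. We also do not find a leading constant. For spheres and hemispheres, Poissonian pair correlation of $\mathcal E$ (cf. [BRS, Conjecture 1.2]) suggests $V_m\sim\frac{\pi A}{192}\log m$ for almost all $m$.

Admissibility matters in Corollary 1.4, since replacing $m$ by $4m$ fixes $N$ and divides each $\mathfrak S_\ell$ by $4$.

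## 2. Outline of the paper

### 2.1 On the proofs of the main results

As in [MR], we expand $\mathcal L$ in Wiener chaoses. On a static surface the diagonal part of the second chaos vanishes. We show that its off-diagonal part receives a fixed amount of variance from each of $\gg\log m$ scales of $|\mu-\mu'|$.

The obstacle is interference between points of $\Sigma$ with parallel normals, which leads to bilinear exponential sums. Bourgain and Rudnick [BR] bounded such sums for real analytic surfaces. Lemma 4.1 is a version for smooth phases near the diagonal.

In the fourth chaos, quadruples of frequencies with a large sum are controlled by decoupling. Those with a small nonzero sum give a term whose size we cannot determine for every $m$. Its contractions are small, however, so it does not affect the Gaussian limit.

### 2.2 Arithmetic and analytic input

We use the following known results.

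- **(A1)** $\lambda^{1-\epsilon}\ll N\ll\lambda^{1+\epsilon}$. For every $m$, admissible or not, a plane contains $O(\lambda^\epsilon)$ points of $\mathcal E$ [BR, §2].
- **(A2)** There is $\delta>0$ such that $N^{-1}\sum_\mu g(\hat\mu)$ differs from the mean of $g$ on $S^2$ by $O(\lambda^{-\delta}\|g\|_{\rm Lip})$ [Du, DS].
- **(A3)** There are $O(\lambda^\epsilon R^2)$ pairs with $0<|\mu-\mu'|\le R$. This follows by summing the Linnik–Pall bound $\#\{\langle\mu,\mu'\rangle=t\}\ll\gcd(m,t)^{1/2}m^\epsilon$, valid for $|t|<m$ [BRS, §2].
- **(A4)** A ball of radius $R\le\lambda$ contains $O(\lambda^\epsilon(1+R(R/\lambda)^{1/20}))$ points of $\mathcal E$ [BR, §2].
- **(A5)** Let $E_\ell(v)$ count the $\ell$-tuples in $\mathcal E$ with sum $v$. Then $E_4(0)\ll N^2$ and $E_6(0)\ll N^{11/3+\epsilon}$ [BM].
- **(A6)** Cut $\lambda S^2$ into caps $\theta$ of diameter about $\sqrt{\lambda R}$, where $1\le R\le\lambda$. If $f_\theta$ has Fourier support within $O(R)$ of $\theta$, then $\|\sum f_\theta\|_{L^4(\mathbb R^3)}^2\ll\lambda^\epsilon\sum\|f_\theta\|_4^2$ [BD].
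- **(A7)** An absolutely irreducible plane conic has $O(B^{1/2+\epsilon})$ integer points in a square of side $B$, uniformly in the conic [BP].

Let $\Gamma=\{\pm n(\sigma):\sigma\in\partial\Sigma\}$ and $d(\omega)=\min(1,\operatorname{dist}(\omega,\Gamma))$. Put
$$w(0)=1,\qquad w(v)=|v|^{-1}\log\big(2+\min(|v|,1/d(\hat v))\big).$$

**Lemma 2.1.** *For $v\in\mathbb Z^3$ and $b$ in a bounded subset of $C^\infty(\Sigma)$, we have $\int_\Sigma b\,e(\langle v,\sigma\rangle)d\sigma\ll w(v)$.*

The proof is in Appendix A.1. Throughout, $\eta>0$ is a fixed constant, small in terms of $\delta$ and of the constant $c_0$ in Proposition 5.2.

### 2.3 Chaos expansion

Let $M=4\pi^2m/3$. At each point of $\Sigma$, the vector $W=(F,M^{-1/2}\nabla_\Sigma F)$ is standard Gaussian in $\mathbb R\oplus T_\sigma\Sigma$. By [MR, Lemma 2.4],
$$\mathcal L=\sum_{q\ge0}\mathcal L[2q],\qquad\mathcal L[2q]=\sqrt M\int_\Sigma h_{2q}(W(\sigma))\,d\sigma,\tag{2.1}$$
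where $h_{2q}$ is the Hermite component of degree $2q$ of $\delta_0(t)|z|$. The same expansion holds on pieces of $\Sigma$ with piecewise smooth boundary.

Each $h_{2q}$ is invariant under rotations of $z$. Its Gaussian $L^2$ norm is bounded uniformly in $q$, because the components of $\delta_0$ have bounded norms and $|z|$ is square integrable.

For a symmetric kernel $g$ on $\mathcal E^q$ with $g(-\,\cdot)=\bar g$, let
$$I_q(g)=\sum g(\mu_1,\dots,\mu_q):\!a_{\mu_1}\cdots a_{\mu_q}\!:$$
be the associated Wick polynomial. Its variance is $q!\|g\|_2^2$. We write $\|g\|_{(j)}$ for the operator norm of $g$, viewed as a matrix with $j$ row indices and $q-j$ column indices.

Since $h_2=(|z|^2-2t^2)/8$, we have (cf. [MR, Lemma 4.2])
$$\mathcal L[2]=I_2(g_2),\qquad g_2(\mu,-\mu')=\frac{\sqrt M}{8N}T_{\mu\mu'}.$$
Hence $\operatorname{Var}\mathcal L[2]\ge V_m$. For static surfaces $T_{\mu\mu}=0$, and equality holds.

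## 3. Proofs of the main results

Put $\Theta=1+\lambda/N$. The next three propositions are proved in Sections 4 and 6.

**Proposition 3.1.** *We have* (a) $V_m\gg\log m$ *and* (b) $\|g_2\|_{(1)}\ll\Theta$.

**Proposition 3.2.** *There is an orthogonal decomposition $\mathcal L[4]=I_4(g_4)+\mathcal L^b[4]$ with the following properties.*

- *$\operatorname{Var}\mathcal L^b[4]\ll\Theta^2$.*
- *$g_4$ is supported on quadruples with nonzero sum, and $\|g_4\|_{(j)}\ll1$ for $j=1,2,3$.*
- *$\|g_4\|_2\ll m^\epsilon$ for all $m$, and $\|g_4\|_2\to0$ along almost all $m$.*

**Proposition 3.3.** *We have $\sum_{q\ge3}\operatorname{Var}\mathcal L[2q]\ll1$.*

Together they give an orthogonal decomposition
$$\mathcal L-\mathbb E\mathcal L=Y+Y',\qquad Y=I_2(g_2)+I_4(g_4),\qquad\operatorname{Var}Y'\ll\Theta^2.\tag{3.1}$$

**Proof of Theorem 1.1.** The lower bound is Proposition 3.1(a). For the second bound we may assume that $\Theta^2$ is at most a small multiple of $\operatorname{Var}\mathcal L$, since $d_W(\widetilde{\mathcal L},Z)\le2$ always. Then $s^2:=\operatorname{Var}Y\asymp\operatorname{Var}\mathcal L$, and $\|\widetilde{\mathcal L}-Y/s\|_{L^2}\ll\Theta/s$.

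The Malliavin–Stein inequality [NP, Theorem 5.1.3] gives
$$d_W(Y/s,Z)\le s^{-2}\big(\operatorname{Var}\langle DY,-DL^{-1}Y\rangle\big)^{1/2}.$$
By the product formula, the square root is at most a constant times the sum of the norms of the contractions
$$g_2\otimes_1g_2,\qquad g_2\otimes_jg_4\ \ (j=1,2),\qquad g_4\otimes_jg_4\ \ (j=1,2,3).$$
A contraction is a matrix product, so $\|g\otimes_jg'\|_2\le\|g\|_2\|g'\|_{(j)}$. Each of the norms above is therefore $O(s\Theta)$, and the theorem follows. ∎

**Proof of Theorem 1.3.** (1) By Lemma 2.1, (A1) and (A3), a dyadic decomposition gives $V_m\ll m^\epsilon$. Now apply (3.1) and Proposition 3.2.

(2) Propositions 3.1 and 3.2, together with (1.1) and (3.1), show that $\operatorname{Var}\mathcal L=V_m+o(\log m)\sim V_m$ for almost all $m$.

Fix $0<|v|\le2\sqrt X$. The points $\mu\in\mathbb Z^3$ with $|\mu|=|\mu-v|$ lie in a coset of a plane lattice of covolume $|v|/\gcd(v)$. There are $O(X\gcd(v)/|v|)$ of them with $|\mu|^2\le X$. Hence
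$$\sum_{m\le X}\sum_{\mu\ne\mu'}|T_{\mu\mu'}|^2\ll X\sum_{0<|v|\le2\sqrt X}\frac{w(v)^2\gcd(v)}{|v|}\ll X\log X.$$
For the last step, write $v=kv'$ with $k=\gcd(v)$, and use $w(kv')\ll k^{-1}\log(2k)w(v')$ and $\sum_{|v'|\asymp R}w(v')^2\ll R$. The latter holds because the $t$-neighbourhood of $\Gamma$ has area $O(t)$. Markov's inequality and (1.1) finish the proof.

(3) We use the pairs from Rudnick's example in [MR, §1.4]. Let $m-1$ be the product of the first $j$ primes congruent to $1$ modulo $4$. Then $m$ is admissible, and there are $2^{j+2}$ pairs $\mu=(x,y,1)$, $\mu'=(x,y,-1)$ in $\mathcal E$.

For a sphere of radius $a$, rotational symmetry about the third axis gives
$$|T_{\mu\mu'}|=\Big|\int_\Sigma e(2\sigma_3)\,\frac{3n_3^2-1}2\,d\sigma\Big|+O(\lambda^{-1})=A\,|j_2(4\pi a)|+O(\lambda^{-1}).$$
The spherical Bessel function $j_2$ has no zero in $(0,5.7]$. Thus $V_m\gg2^j/\log^4m$, where $j\gg\log m/\log\log m$. ∎

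**Proof of Corollary 1.4.** By (A2), there are $\gg N^2/K^2$ pairs with $|\mu-\mu'|\asymp\lambda/K$, for each $K$ up to a small power of $\lambda$. Summing over dyadic $K$ gives the bound for $\mathfrak S_2$.

Translations of $F$ preserve its law and the value of $\mathcal A$. Hence $\mathcal A$ is orthogonal to every Wick monomial whose frequencies have nonzero sum. For static $\Sigma$, the variable $Y$ consists of such monomials, so $\operatorname{Cov}(\mathcal L,\mathcal A)=\operatorname{Cov}(Y',\mathcal A)$. Now apply (3.1), Theorem 1.1 and (1.2). ∎

## 4. Second chaotic component

### 4.1 Proof of Proposition 3.1(a)

Let $\omega\perp p$ be unit vectors. In orthonormal coordinates with $e_1=\omega$ and $e_3=p$, put $X(x)=(x,\sqrt{1-|x|^2})$ for small $x\in\mathbb R^2$. For $D\subset\mathbb R^2$ let $\mathcal E(D)=\{\mu\in\mathcal E:\hat\mu\in X(D)\}$.

**Lemma 4.1.** *Let $\phi$ be real, smooth and homogeneous of degree one on a cone around $\omega$. Suppose that $\phi''(\omega)[p,p]\ne0$ and $\phi''(\omega)[p\times\omega,p\times\omega]\ne0$. Then there are $c_1,\gamma,C>0$ with the following property. Let $K\ge1$ and $D,D'\subset\{|x|<c_1\}$ satisfy*
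$$|x-y|\ge1/K\quad\text{and}\quad|\widehat{x-y}-e_1|<c_1\qquad(x\in D,\ y\in D').$$
*Then*
$$\sum_{\mu\in\mathcal E(D)}\sum_{\mu'\in\mathcal E(D')}e(\phi(\mu-\mu'))\ll K^C\lambda^{2-\gamma}.$$

The proof is in Appendix A.2. We may insert a fixed smooth function of $\widehat{\mu-\mu'}$ in the sum, at the cost of decreasing $\gamma$. To do so, cut $D$ and $D'$ into pieces of diameter $\lambda^{-\gamma/5}$ and freeze the function on each pair of pieces.

*Step 1: stationary phase.* Exclude the directions in $\Gamma$ and those whose height function has a degenerate critical point on $\partial\Sigma$. By Sard's theorem they form a closed null set. The Gauss map is a local diffeomorphism, so we can choose a small open cap $\Omega$ in its image whose closure avoids this set.

For $\theta\in\Omega$, the points of $\Sigma$ with normal $\pm\theta$ are given by smooth functions $\sigma_1(\theta),\dots,\sigma_J(\theta)$, with $J\ge1$. Lift them to $\mathbb R^3$ and put $\phi_j(v)=\langle v,\sigma_j(\hat v)\rangle$. Then $\nabla\phi_j(v)=\sigma_j(\hat v)$.

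Let $v=\mu-\mu'$ with $\hat v\in\Omega$. Where $n=\pm\hat v$, the amplitude in $T_{\mu\mu'}$ equals $1-3|v|^2/4m$. Stationary phase therefore gives
$$|v|\,T_{\mu\mu'}=\Big(1-\frac{3|v|^2}{4m}\Big)\sum_{j=1}^Jb_j(\hat v)e(\phi_j(v))+O(|v|^{-1/2}).\tag{4.1}$$
Here $b_j$ is smooth, bounded away from zero, and determined by the second fundamental form at $\sigma_j$. The boundary is included in the error. Indeed, integration by parts leaves $|v|^{-1}$ times an integral over $\partial\Sigma$ whose phase has nondegenerate critical points.

*Step 2: grouping the sheets.* After shrinking $\Omega$, for each pair $j,k$ either $\sigma_j-\sigma_k$ is constant or $(\phi_j-\phi_k)''$ vanishes nowhere. In the first case we call $j$ and $k$ equivalent. The two sheets are then translates of each other, so $b_j=b_k$.

Fix $\omega\in\Omega$. A nonzero form $(\phi_j-\phi_k)''(\omega)$ annihilates $\omega$, so it is nonzero on $\omega^\perp$ and has finitely many null directions there. We can thus choose $p$ so that Lemma 4.1 applies to $\phi_j-\phi_k$ for all inequivalent $j,k$.

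Let $1,\dots,I$ be one equivalence class, put $x_j=\sigma_j-\sigma_1$, and let $S(v)=\sum_{j\le I}e(\langle v,x_j\rangle)$. Expand the square in (4.1). Each class contributes a nonnegative amount, so for $|v|\le\lambda/2$,
$$|v|^2|T_{\mu\mu'}|^2\ge c|S(v)|^2+\tfrac14\sum_{j\not\sim k}b_j\overline{b_k}\,e\big((\phi_j-\phi_k)(v)\big)-O(|v|^{-1}).\tag{4.2}$$

*Step 3: one scale.* Let $K$ lie between a large constant and a small power of $\lambda$. Take $x\in(10I/K)\mathbb Z^2$ with $|x|<c_1/2$. Let $D_0,\dots,D_I$ be the discs of radius $c_2/K$ centred at $x+2ie_1/K$, where $c_2$ is small. By (A2), $|\mathcal E(D_i)|\asymp N/K^2$.

Choose any $\mu_i\in\mathcal E(D_i)$. The matrix $(S(\mu_i-\mu_{i'}))$ is the Gram matrix of $I+1$ vectors in $\mathbb C^I$, so it is singular. Its diagonal entries equal $I$, so some off-diagonal entry has modulus at least $1$. Averaging over the choices gives
$$\sum_{i>i'}\ \sum_{\mu\in\mathcal E(D_i),\ \mu'\in\mathcal E(D_{i'})}|S(\mu-\mu')|^2\gg N^2/K^4.$$
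By Lemma 4.1 and (A1), the other terms of (4.2) contribute $o(N^2/K^4)$.

All these pairs have $|v|\asymp\lambda/K$, and there are $\gg K^2$ choices of $x$. The scale $K$ therefore contributes $\gg N^2/m$ to $\sum_{\mu\ne\mu'}|T_{\mu\mu'}|^2$. Let $K$ run through a geometric progression of large ratio. This gives $\gg\log m$ disjoint sets of pairs, which proves (a). ∎

### 4.2 Proof of Proposition 3.1(b)

For $f=\sum c_\mu e(\langle\mu,\cdot\rangle)$, the Hermitian form of $T$ is $\int_\Sigma(M^{-1}|\nabla_\Sigma f|^2-2|f|^2)$. Extend $\Sigma$ slightly, keeping the curvature nonzero, and take a smooth cutoff $\chi\ge\mathbf 1_\Sigma$ on the extension. In modulus, the form is at most $\int\chi(M^{-1}|\nabla f|^2+2|f|^2)$.

By stationary phase, the matrix of this last form has entries $O((1+|\mu-\mu'|)^{-1})$. By Schur's test it suffices to show that
$$\sum_{\mu'\ne\mu}|\mu-\mu'|^{-1}\ll1+N/\lambda.$$

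For $R\le c\lambda^{1/4}$, a cap of radius $R$ has convex hull of volume $O(R^4/\lambda)<1/6$. Its lattice points are thus coplanar and lie on a circle. If there are $k\ge3$ of them, they form a convex polygon of perimeter $O(R)$ whose edges are distinct integer vectors in a plane. This forces $k^{3/2}\ll R$, as in Jarník's argument. These distances contribute $O(1)$.

Distances between $c\lambda^{1/4}$ and $\lambda^{1-\eta}$ contribute $o(1)$ by (A4). Larger ones contribute $O(N/\lambda)$, by (A2) applied to $\min(\lambda^\eta,|\hat\mu-\cdot\,|^{-1})$. ∎

## 5. The arithmetic part

### 5.1 Sums of four and six lattice points

**Proposition 5.1.** *For $1\le R\le\lambda$,*
$$\sum_{|v|\le R}E_4(v)\ll\lambda^{1+\epsilon}R(\lambda+R^2).\tag{5.1}$$
*Moreover,*
$$\sum_{|v|>\lambda^\eta}E_4(v)w(v)^2\ll\frac{N^4}m,\qquad\sum_vE_6(v)w(v)^2\ll\frac{N^6}m.\tag{5.2}$$

**Proof.** Take a Schwartz function $\varphi$ such that $\hat\varphi\ge0$ is even, supported in $B(0,2)$, and positive on $B(0,1)$. Put $G(x)=\sum_\mu e(\langle\mu,x\rangle)$. By positivity,
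$$\sum_{|v|\le R}E_\ell(v)\ll R^3\int_{\mathbb R^3}G(x)^\ell\varphi(Rx)^4dx\qquad(\ell=4,6).$$

Let $f_\theta(x)=\varphi(Rx)\sum_{\mu\in\theta}e(\langle\mu,x\rangle)$, for caps $\theta$ as in (A6). Suppose $\theta$ contains $n_\theta$ lattice points and $p_\theta$ pairs at distance at most $4R$, equal points included. Then
$$\|f_\theta\|_4^4\le\|f_\theta\|_\infty^2\|f_\theta\|_2^2\ll n_\theta^2p_\theta R^{-3}.$$
By (A6) and Cauchy–Schwarz, the left side of (5.1) is $\ll\lambda^\epsilon\sum n_\theta^2\sum p_\theta$. By (A3), $\sum n_\theta^2\ll\lambda^{1+\epsilon}R$ and $\sum p_\theta\ll\lambda^\epsilon(\lambda+R^2)$. This proves (5.1). Since $|G|\le N$, the same bound multiplied by $N^2$ holds for $E_6$.

It follows that the range $\lambda^\eta<|v|\le\lambda^{1-\eta}$ contributes $O(N^{\ell-4}\lambda^{2-\eta+\epsilon})$ to (5.2), which is acceptable. For $|v|\le\lambda^\eta$ and $\ell=6$, use $E_6(v)\le E_6(0)$ and (A5).

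For $|v|>\lambda^{1-\eta}$ we have $w(v)^2\ll m^{-1}U(v/\lambda)$, where
$$U(x)=|x|^{-2}\log^2\frac2{\max(d(\hat x),\lambda^{-\eta})},$$
cut off smoothly to $|x|\ge\lambda^{-\eta}/2$. This function has Lipschitz norm $O(\lambda^{5\eta})$. Applying (A2) in each variable gives
$$N^{-\ell}\sum_vE_\ell(v)U(v/\lambda)=\mathbb E\,U(S_\ell)+o(1),$$
where $S_\ell$ is a sum of $\ell$ independent uniform unit vectors. The density of $S_\ell$ is bounded and radial, and $\log^2(2/d)$ is integrable on $S^2$. Hence $\mathbb E\,U(S_\ell)\ll1$. ∎

### 5.2 Quadruples with a small nonzero sum

**Proposition 5.2.** *There is $c_0>0$ such that, for $L\ge2$ and $0<|v|\le L^{c_0}$,*
$$\sum_{m\le L^2}E_4(v)\ll L^{4-c_0},$$
*where the sum is over all positive integers $m\le L^2$.*

The trivial bound is $L^{4+\epsilon}$. We gain a power by counting close pairs of solutions.

**Proof.** Fix a small $\kappa>0$ and assume $|v|\le L^{\kappa/4}$. We write $\lesssim$ for inequalities up to a factor $L^{O(\kappa)}$.

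*Step 1: a quadric.* Put $\tau=\mu_1+\mu_2$, $\tau'=v-\tau$, $u=\mu_1-\mu_2$ and $u'=\mu_3-\mu_4$. The cases $\tau=0$ and $\tau'=0$ contribute $O(L^{3+\epsilon})$. Otherwise let $\Lambda_\tau=\tau^\perp\cap\mathbb Z^3$ and $\Lambda=\Lambda_\tau\oplus\Lambda_{\tau'}$. Then $\xi=(u,u')\in\Lambda$ satisfies $|\xi|\le3L$ and
$$q(\xi):=|u|^2-|u'|^2=k,\qquad k:=|\tau'|^2-|\tau|^2=|v|^2-2\langle v,\tau\rangle.$$
Let $W(\tau)$ count such $\xi$, and let $B$ be the bilinear form of $q$.

By (A1), each of $u,u'$ determines the other in $O(L^\epsilon)$ ways. Hence $W(\tau)\ll L^{2+\epsilon}\gcd(\tau)/|\tau|$, and $\sum_\tau W(\tau)^2\ll L^{5+\epsilon}$. By Cauchy–Schwarz we may discard any $O(L^{3-\kappa/2})$ values of $\tau$. We discard three sets.

- Those with $k=0$, of which there are $O(L^2)$.
- Those for which $\Lambda_\tau$ or $\Lambda_{\tau'}$ has a nonzero vector $y$ shorter than $L^{1/2-\kappa}$. Summing $O(L^2/|y|)$ over primitive $y$ gives $O(L^{3-2\kappa})$ of these.
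- Those with $k\ne0$ and $\gcd(|\tau|^2,k)>L^\kappa$. They give $O(L^{3-\kappa}|v|)$ pairs $(|\tau|^2,k)$, and each pair determines $\tau$ in $O(L^\epsilon)$ ways.

Fix a remaining $\tau$. Then $\Lambda_\tau$ and $\Lambda_{\tau'}$ each have $\lesssim r^2/L$ nonzero vectors of length at most $r$, and $\det\Lambda\gtrsim L^2$. It suffices to prove $W(\tau)\lesssim L^{79/80}$.

*Step 2: lines and conics.* Remove every solution $\xi$ with $B(\xi,y)=0$ for some primitive $y\in\Lambda$ such that $q(y)=0$ and $|y|\le L^{3/4}$. There are $\lesssim r^2/L$ such $y$ with $|y|\le r$.

For each $y$, the form $q$ descends to a nondegenerate binary form on the $B$-orthogonal lattice of $y$, modulo $\mathbb Zy$. By the divisor bound, this form represents $k\ne0$ in $O(L^\epsilon)$ ways of size $L^{O(1)}$. Each representation lifts to $O(L/|y|)$ solutions. In all we have removed $\lesssim L^{3/4}$ solutions.

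Let $\mathcal S$ be the set of those that remain. Every line now contains $O(L^{1/4})$ points of $\mathcal S$. Since $k\ne0$, the quadric $q=k$ contains no plane. In a reduced basis of a lattice plane the coordinates are $\lesssim L^{1/2}$, so (A7) shows that every plane contains $\lesssim L^{1/4}$ points of $\mathcal S$.

*Step 3: close pairs.* Put $R=L^{7/10}$ and $W_\zeta=\#\{\xi:\xi,\xi+\zeta\in\mathcal S\}$. The relevant part of the quadric is covered by $O((L/R)^3)$ sets of diameter $R$. Therefore
$$|\mathcal S|^2\ll L^{9/10}\sum_{|\zeta|\le R}W_\zeta.\tag{5.3}$$
The vectors $\zeta=(z,z')$ with $z=0$ or $z'=0$ contribute $O(L^\epsilon|\mathcal S|)$ to the sum.

For any other $\zeta$, the points $\xi$ lie in a coset of the rank three lattice $\{y\in\Lambda:B(y,\zeta)=0\}$. Its covolume is $|\zeta|\det\Lambda/g$, where $g$ generates $B(\Lambda,\zeta)$.

Testing against the vectors $(\tau\times y,0)$, $y\in\mathbb Z^3$, shows that $g$ divides $z\times\tau$. It therefore divides $\tau\times(z\times\tau)=|\tau|^2z$. Likewise it divides $|\tau'|^2z'$. Hence $g\le L^\kappa\gcd(z)\gcd(z')$.

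In a reduced basis, the coordinates of $\xi$ lie in intervals of lengths $B_1\ge B_2\ge B_3$, with $B_1B_2B_3\lesssim Lg/|\zeta|$. Slicing into planes gives $W_\zeta\lesssim L^{1/4}(1+B_3)$. If $B_3\ge1$ we also have $W_\zeta\ll B_1B_2$, because we are counting zeros of a nonzero polynomial of degree at most two. Taking the geometric mean,
$$W_\zeta\lesssim L^{1/4}+L^{5/8}\big(\gcd(z)\gcd(z')/|z|\big)^{1/2}.$$
Write $z$ and $z'$ as multiples of primitive vectors and sum. These $\zeta$ contribute
$$\lesssim(R^2/L)^2\big(L^{1/4}+L^{5/8}R^{-1/2}\big)\ll L^{43/40}.$$
Now (5.3) gives $|\mathcal S|\lesssim L^{79/80}$, as required. ∎

## 6. Fourth and higher chaotic components

### 6.1 Proof of Proposition 3.2

Insert the Fourier series of $F$ into (2.1). This gives $\mathcal L[4]=\sqrt MN^{-2}I_4(f)$, with
$$f(\mu_1,\dots,\mu_4)=\int_\Sigma e(\langle v,\sigma\rangle)\,P(\hat\mu_1,\dots,\hat\mu_4,n)\,d\sigma,\qquad v=\mu_1+\dots+\mu_4,$$
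for a fixed polynomial $P$. By Lemma 2.1, $f\ll w(v)$.

Let $\mathcal G$ be the set of quadruples with $0<|v|\le\lambda^\eta$ in which no two points are antipodal. Put $g_4=\sqrt MN^{-2}f\mathbf 1_{\mathcal G}$ and $\mathcal L^b[4]=\mathcal L[4]-I_4(g_4)$.

Outside $\mathcal G$ we treat $v=0$ by (A5), antipodal pairs by (A3), and $|v|>\lambda^\eta$ by (5.2). This yields
$$\operatorname{Var}\mathcal L^b[4]\ll\frac m{N^4}\Big(N^2+N\lambda^{3\eta}+\frac{N^4}m\Big)\ll\Theta^2.$$

In $\mathcal G$, any two points determine the other two in $O(\lambda^{4\eta})$ ways. Indeed, there are $O(\lambda^{3\eta})$ choices of $v$, and a nonzero sum of two points confines them to a plane. Schur's test gives
$$\|g_4\|_{(j)}\ll\sqrt MN^{-2}\cdot N^{1/2}\lambda^{4\eta}\ll1\qquad(j=1,2,3).$$

Summing (5.1) dyadically gives $\|g_4\|_2^2\ll m^\epsilon$. Finally, Proposition 5.2 and (A1) give
$$\sum_{L^2/2<m\le L^2}\|g_4\|_2^2\ll L^{2-c_0+3\eta+\epsilon},$$
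so $\|g_4\|_2\to0$ along almost all $m$. ∎

### 6.2 Proof of Proposition 3.3

We use the division into singular and nonsingular pairs from [ORW], in the form applied to chaos expansions in [DNPR].

Let $\varrho(x-y)$ be the Hilbert–Schmidt norm of the cross-covariance matrix of $(F,M^{-1/2}\nabla F)$ at $x$ and $y$. The entries of this matrix are real, and their Fourier coefficients are $O(1/N)$ and supported on $\mathcal E$. Thus $\varrho$ is $O(\lambda)$-Lipschitz. By Lemma 2.1 and (5.2),
$$\iint_{\Sigma^2}\varrho(\sigma-\sigma')^6d\sigma d\sigma'\ll N^{-6}\sum_vE_6(v)w(v)^2\ll\frac1m.\tag{6.1}$$

Partition $\Sigma$ into pieces $U$ of diameter at most $c/\lambda$ and area $\asymp\lambda^{-2}$, with $c$ small. Call $(U,U')$ singular if $\varrho>1/2$ somewhere on $U\times U'$. Then $\varrho>1/4$ on all of $U\times U'$, so (6.1) shows that there are $O(m)$ singular pairs.

The covariance $r$ of $F$ satisfies $1-r(x)^2\gg m|x|^2$ for $|x|\le c/\lambda$. Conditioning does not increase the variance of a Gaussian gradient. The Kac–Rice formula [AW, Theorem 6.9] therefore gives, for the nodal length $\mathcal L(U)$ in $U$,
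$$\mathbb E\,\mathcal L(U)^2\ll\iint_{U^2}\frac{M\,d\sigma d\sigma'}{\lambda|\sigma-\sigma'|}\ll\frac1m.$$
Projection onto the chaoses of order at least six does not increase this norm. By Cauchy–Schwarz, the singular pairs contribute $O(1)$ to the variance.

On the remaining pairs we use the Gaussian inequality
$$\big|\mathbb E\,h_{2q}(W(\sigma))h_{2q}(W(\sigma'))\big|\le\|h_{2q}\|^2\varrho(\sigma-\sigma')^{2q}.$$
Summing over $q\ge3$, these pairs contribute $O(M\iint\varrho^6)=O(1)$. ∎

## Appendix A. Proofs of technical lemmas

### A.1 Proof of Lemma 2.1

Let $t=|v|\ge1$. On a slight extension of $\Sigma$, the height function in direction $\hat v$ has $O(1)$ critical points, all uniformly nondegenerate. They lie at distance $\gg d(\hat v)$ from $\partial\Sigma$. On $\Sigma$, the gradient of the height function is $\gg s$, where $s$ is the distance to the critical set, truncated at $1$.

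Cut off smoothly discs of radius $a=\max(t^{-1/2},c\,d(\hat v))$ around the critical points. Each disc contributes $O(1/t)$. This is trivial if $a=t^{-1/2}$. Otherwise the disc avoids the boundary, and rescaled stationary phase gives $O(a^2(ta^2)^{-1})$.

On the rest of $\Sigma$, one integration by parts gives
$$\ll\frac1t\Big(\int_{\Sigma\cap\{s>a/2\}}s^{-2}+\int_{\partial\Sigma\cap\{s>a/2\}}s^{-1}\Big)\ll\frac{\log(2/a)}t\ll w(v).\qquad∎$$

### A.2 Proof of Lemma 4.1

We may assume that $K$ is at most a small power of $\lambda$. The constant $C$ may change from line to line. Put $\Phi(x,y)=\phi(X(x)-X(y))$. Near $D\times D'$, its derivatives of each fixed order are $O(K^C)$.

*Step 1: separated sets.* Divide the plane into squares of side $\lambda^{-1/2}$, and let $\kappa>0$ be small. By (A3), the squares carrying more than $\lambda^\kappa$ of our points carry $O(\lambda^{1-\kappa+\epsilon})$ points in all. The other points split into $O(\lambda^\kappa)$ sets that are $\lambda^{-1/2}$-separated. It is therefore enough to save a fixed power of $\lambda$ in
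$$S=\sum_{x\in P}\sum_{y\in P'}e(\lambda\Phi(x,y)),$$
where $P\subset D$ and $P'\subset D'$ are $\lambda^{-1/2}$-separated.

*Step 2: differencing.* Put $\nu=\lambda^{1/4}$ and $h=(\nu/\lambda)^{1/2}$. Divide the plane into squares $Q$ of side $h$. Each contains $O(\nu)$ points of $P$ or $P'$. Two applications of Cauchy–Schwarz bound the part of $S$ over $Q\times Q'$ by
$$|S_{QQ'}|^4\ll\nu^4\sum_{\substack{x_1,x_2\in P\cap Q\\y_1,y_2\in P'\cap Q'}}e\Big(\lambda\sum_{i,j=1}^2(-1)^{i+j}\Phi(x_i,y_j)\Big).$$
Let $\xi=(x_1-x_2)/h$ and $\zeta=(y_1-y_2)/h$. For any $x\in Q$ and $y\in Q'$, the phase is $\nu\Psi(x,\xi;y,\zeta)+O(K^C\nu^{-1/2})$, where
$$\Psi(x,\xi;y,\zeta)=-\phi''(X(x)-X(y))\,[X'(x)\xi,\,X'(y)\zeta].$$

For $x\in Q$ define
$$f(x,\xi)=\nu^{-2}\sum_{x_1,x_2\in P\cap Q}\beta\Big(\xi-\frac{x_1-x_2}h\Big),$$
where $\beta$ is the uniform probability density on the centred square of side $\nu^{-9/8}$. Define $f'$ from $P'$ in the same way. Separation gives two properties:

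- $f\ll\nu^{5/4}$ and $\int f(x,\xi)d\xi\ll1$, so $\|f\|_2^2\ll\nu^{5/4}$.
- For each $x$, the integral of $f(x,\cdot)$ over a strip of width $t\ge\nu^{-1/2}$ is $O(t)$.

The same holds for $f'$. Hölder's inequality over the $O(h^{-4})$ pairs of squares now yields
$$|S|^4\ll\lambda^8\big(|\mathcal J|+K^C\nu^{-1/8}\big),\qquad\mathcal J=\iint e(\nu\Psi)\,f(x,\xi)f'(y,\zeta).\tag{A.1}$$

*Step 3: the mixed Hessian of $\Psi$.* We show that it generically has rank at least three. Regard $\Psi$ as a function on $TS^2\times TS^2$, and fix the base points $X(x)$ and $X(y)$. Let them move along the great circle through them, with arc length parameters $s>s'$. Write $\xi_1,\zeta_1$ for the components tangent to this circle and $\xi_2,\zeta_2$ for the normal components. These are bounded changes of variable, made separately in the two factors.

Let $E_1$ be the direction of the chord, $E_3$ the midpoint of the arc, and $E_2$ the normal to its plane. Put $Q_{ij}=\phi''(E_1)[E_i,E_j]$ and $\varsigma=\sin\frac{s-s'}2$. The $Q_{ij}$ are smooth functions of $s+s'$. For small $c_1$, both $Q_{22}$ and $Q_{33}$ are bounded away from zero.

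The chord is $2\varsigma E_1$, and the unit tangents at its ends are $\sqrt{1-\varsigma^2}E_1\mp\varsigma E_3$. Since $\phi''(E_1)$ annihilates $E_1$ and $\phi''$ is homogeneous of degree $-1$,
$$-2\Psi=\xi^tH\zeta,\qquad H=\begin{pmatrix}-\varsigma Q_{33}&-Q_{23}\\Q_{23}&Q_{22}/\varsigma\end{pmatrix}.$$
The mixed Hessian of $-2\Psi$ in the variables $(\xi,s)$ and $(\zeta,s')$ has determinant
$$\det\begin{pmatrix}H&H_{s'}\zeta\\\xi^tH_s&\xi^tH_{ss'}\zeta\end{pmatrix}=\xi^tG\zeta,\qquad G=(\det H)H_{ss'}-H_s(\operatorname{adj}H)H_{s'}.$$
We have $(H_s)_{11}=-\frac12Q_{33}+O(\varsigma)$, $(H_{s'})_{11}=\frac12Q_{33}+O(\varsigma)$ and $(\operatorname{adj}H)_{11}=Q_{22}/\varsigma$. All other terms in $G_{11}$ are bounded. Hence
$$G_{11}=\frac{Q_{22}Q_{33}^2}{4\varsigma}+O(1),$$
and $\|G\|\ge1$ if $c_1$ is small. Wherever $|\xi^tG\zeta|\ge t^2$, the mixed Hessian of $\Psi$ has third singular value $\gg t^2K^{-C}$.

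*Step 4: conclusion.* Let $\nu^{-1/2}\le t<1$. For fixed $x,y$, the inequality $|\xi^tG\zeta|<t^2$ forces one of two things. Either $|G\zeta|<t$, so $\zeta$ lies in a strip of width $O(t)$, or $\xi$ lies in a strip of width $O(t)$ determined by $\zeta$. This set therefore has $ff'$-mass $O(t)$.

Partition both copies of $\mathbb R^4$ into cubes of side $(t/K)^C$. Pairs of cubes contained in the set just described contribute $O(t)$ to $\mathcal J$. On every other pair, some fixed $3\times3$ submatrix of the mixed Hessian is invertible with inverse $O((K/t)^C)$. It is also nearly constant there, if the cubes are small enough.

Freeze the remaining variable on each side and apply Hörmander's estimate for oscillatory integral operators [Hö]. It gives the bound $(K/t)^C\nu^{-3/2}\|f\|_2\|f'\|_2$. The constant is polynomial in $K/t$, because the usual $TT^*$ proof requires only four integrations by parts. Summing over the pairs of cubes,
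$$\mathcal J\ll t+(K/t)^C\nu^{-1/4}.$$
Take $t$ to be a sufficiently small negative power of $\nu$ and substitute in (A.1). ∎
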